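# Optimal iteration counts for higher-order local time integration of Friedrichs' systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the linear systems that arise when a Gauß Runge–Kutta method is applied to a linear Friedrichs' system on a locally refined mesh. Hochbruck, Köhler, and Scheifinger proved that a locally preconditioned QMR method solves them at a rate independent of the fine mesh, provided the Lanczos process stays away from breakdown. We determine the best possible bound of this kind.

For every admissible shift and every $n$, we construct a short recurrence with $n$ solves on the fine part and $n-1$ products with the coarse part. Its relative residual is at most the value of a scalar Chebyshev problem, and no deterministic algorithm with $n-1$ coarse products has a smaller worst case. For shifts with nonnegative real part, the optimal bound is exactly the same as without a fine mesh.

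We also give a stationary iteration with a single explicit preconditioner and the same optimal rate. Neither iteration can break down, and for nonreal shifts their rate is strictly better than any worst-case rate attainable with the earlier preconditioner.

## 1 Introduction

Acoustic waves and Maxwell's equations are standard examples of Friedrichs' systems. Their discontinuous Galerkin discretizations are well suited to explicit time integration, but a few tiny mesh elements then restrict the step size everywhere. Locally implicit methods [2, 11, 18] and local time-stepping methods [3, 10] remove this restriction by treating the small elements separately. Their analysis is best developed for order two.

To reach arbitrary order, Hochbruck, Köhler, and Scheifinger [8] apply Gauß collocation on the whole mesh and move the local treatment into the linear solver. The stage equations reduce to systems with matrix $I+\alpha(C+F)$. Here $\alpha$ is complex, $C\ge0$ is the bounded coarse part, and $F\ge0$ is the arbitrarily stiff fine part. They precondition by $I+\gamma F$ with $\gamma>0$. Their main result [8, Theorem 4.5] bounds the error of the $m$th QMR iterate by a multiple of
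$$\bigl(1+(m+1)\delta\bigr)\,\phi_0^{-m}.$$
The number $\phi_0>1$ comes from a conformal map and does not depend on the fine mesh. The number $\delta$ is an assumed bound that excludes near-breakdowns of the Lanczos process.

In this paper, we replace this estimate by the exact worst-case complexity of the problem. Suppose that $C\le\Lambda I$, and set
$$z_0=1+\frac{2}{\alpha\Lambda},\qquad z=\max\{\operatorname{Re}z_0,0\}+\mathrm i\operatorname{Im}z_0=\cosh(\ell+\mathrm i\varphi),\qquad \ell>0. \tag{1.1}$$
We prove that the smallest relative residual that can be guaranteed with $n-1$ products with $C$ is
$$E_n(z)=\min\Bigl\{\max_{-1\le t\le1}|p(t)| : p\in\mathbb P_n,\ p(z)=1\Bigr\},\qquad \frac{2e^{-n\ell}}{1+e^{-2\ell}}\le E_n(z)\le\frac{2e^{-n\ell}}{1+e^{-2n\ell}}, \tag{1.2}$$
where $\mathbb P_n$ denotes the complex polynomials of degree at most $n$. The same value is optimal for the relative error. The result holds for all $n\ge1$ and all $\alpha\in\mathbb C\setminus(-\infty,0]$, and it needs no hypothesis on breakdowns.

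For $F=0$, the connection with this Chebyshev problem is classical. The upper bound in (1.2) appears in Freund's analysis of shifted Hermitian systems [4], and the value for imaginary $z$ is known from [5, 1]. McLean and Thomée [15] treat complex shifts by conjugate gradients and note that their precise estimate does not carry over to general preconditioners. In convex optimization, it is known that an additional proximal term need not worsen the optimal bound [12, 17]. Those results rely on a convex objective, which is not available for nonreal $\alpha$.

We borrow two tools: the factorization of polynomials used in quantum signal processing [14, 6], and the resisting-oracle argument for lower bounds [16]. The new ingredients are a sign property of the extremal factorization and an energy-conserving recurrence that uses this property to absorb $F$.

Sections 2 and 3 fix the setting and the cost model. Section 4 contains the optimal iteration, the matching lower bound, and the stationary iteration. In Section 5, we compare with [8] and bound the effect of the inexact solves on the time integrator.

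## 2 Problem setting

Following [8, Section 2], we consider a two-field Friedrichs' system with nondissipative boundary conditions, discretized with central fluxes:
$$\partial_t\mathbf u=\mathbf L\mathbf u+\mathbf g,\qquad \mathbf u=\begin{pmatrix}u\\v\end{pmatrix},\qquad \mathbf L=\begin{pmatrix}0&L_v\\L_u&0\end{pmatrix}. \tag{2.1}$$
We use bases that are orthonormal in the material-weighted $L^2$ inner products. All norms are then Euclidean, $(x,y)=y^*x$, and $L_v=-L_u^\top$.

The locally refined mesh induces a splitting $L_u=L_u^c+L_u^f$, where $L_u^f$ involves only the fine elements and their neighbors. By [11] and [8, Section 2], the matrices $C=(L_u^c)^\top L_u^c$ and $F=(L_u^f)^\top L_u^f$ satisfy $-L_vL_u=C+F$ and
$$0\le C\le\Lambda I,\qquad F\ge0. \tag{2.2}$$
Here $\Lambda>0$ is a constant multiple of $h_c^{-2}$, with $h_c$ the smallest coarse element diameter. No upper bound on $F$ is assumed, and $C$ and $F$ need not commute. Conversely, every real pair with (2.2) comes from a splitting with the algebraic properties used in [8]: take $L_u^c=(C^{1/2},0)^\top$ and $L_u^f=(0,F^{1/2})^\top$.

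A *local solve* is the solution of a system whose matrix is a linear combination of $I$ and $F$. It couples only the unknowns near the fine elements.

## 3 Higher-order implicit Runge–Kutta methods

Consider the $s$-stage Gauß method with step size $\tau$. The eigenvalues $\lambda_i$ of its Runge–Kutta matrix have positive real part. After diagonalization, one step takes the form
$$(I-\tau\lambda_i\mathbf L)\mathbf Z_i=\mathbf Y_i,\qquad \mathbf u^{k+1}=(-1)^s\mathbf u^k+\sum_{i=1}^s r_i\mathbf Z_i, \tag{3.1}$$
see [7] and [8, Section 3]. Each $\mathbf Y_i$ is a linear combination of $\mathbf u^k$ and the stage values of $\tau\mathbf g$, and all coefficients depend only on $s$.

We drop the index $i$ and eliminate $Z_v=Y_v+\tau\lambda L_uZ_u$. For $x=Z_u$ this leaves
$$Ax=b,\qquad A=I+\alpha(C+F),\qquad \alpha=\tau^2\lambda^2,\qquad b=Y_u+\tau\lambda L_vY_v. \tag{3.2}$$
From now on, $\alpha\in\mathbb C\setminus(-\infty,0]$ and $b$ are arbitrary. The expensive operation is multiplication by $C$, which motivates the following cost model.

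**Definition 3.1.** A *method of length $n$* is a deterministic algorithm that is given $\alpha,\Lambda,F,b$ and returns a vector $x_n$. It obtains information on $C$ only through at most $n-1$ products with adaptively chosen complex vectors. All other operations are free.

For instance, the $m$th preconditioned QMR iterate of [8] with zero initial guess is computed by a method of length $m+1$.

With $z_0$ and $z$ from (1.1), we have $z\notin[-1,1]$ and $\cos\varphi\ge0$. Multiplying (3.2) by $2/(\alpha\Lambda)$ gives
$$Kx=f,\qquad K=zI+H-X,\qquad X=I-\frac2\Lambda C,\qquad H=\frac2\Lambda F+(z_0-z)I, \tag{3.3}$$
with $f=2b/(\alpha\Lambda)$. The matrix $H$ is symmetric, and
$$H\ge0\quad\text{or}\quad\operatorname{Re}z=0. \tag{3.4}$$
The matrices $X_\pm=\frac12(I\pm X)$ are positive semidefinite and sum to $I$. Convexity in an eigenbasis of $X$ therefore yields
$$\|X_+w^++X_-w^-\|^2\le\mathcal N(w^+,w^-):=(X_+w^+,w^+)+(X_-w^-,w^-). \tag{3.5}$$
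Forming $X_+w^++X_-w^-$ takes one product with $C$.

## 4 Optimal preconditioned iterations

We first express $E_n=E_n(z)$ through products of $2\times2$ matrices. The extremal product then supplies the coefficients of the optimal iteration.

### 4.1 The Chebyshev problem at a complex point

Let $\theta=\ell+\mathrm i\varphi$ and
$$a_+=\cosh\tfrac\theta2,\qquad a_-=\mathrm i\sinh\tfrac\theta2,\qquad U=\begin{pmatrix}a_+&a_-\\a_-&-a_+\end{pmatrix}.$$
Then $a_\pm^2=\frac12(1\pm z)\ne0$, $U^\top=U$, and $U^2=I$. For $\psi=(\psi_+,\psi_-)^\top\in\mathbb C^2$, write
$$S(\psi)=|\psi_+|^2+|\psi_-|^2,\qquad D(\psi)=|\psi_+|^2-|\psi_-|^2,\qquad W=\sqrt{S^2-D^2}.$$
We have $2|a_\pm|^2=\cosh\ell\pm\cos\varphi$ and $2a_+\overline{a_-}=-\sin\varphi-\mathrm i\sinh\ell$. If $2\psi_+\overline{\psi_-}=\mathrm iWe^{\mathrm i\vartheta}$, expanding the squares gives
$$\begin{aligned}S(U\psi)&=\cosh\ell\;S(\psi)+\sinh\ell\;W\cos\vartheta,\\ D(U\psi)&=\cos\varphi\;D(\psi)+\sin\varphi\;W\sin\vartheta.\end{aligned} \tag{4.1}$$
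Multiplying $\psi$ by a diagonal unitary matrix preserves $S$ and $D$ and lets us choose $\vartheta$ freely.

A sequence of diagonal unitary matrices $\Phi_1,\dots,\Phi_{2n-1}$ defines the *chain*
$$\psi^1=Ue_1,\qquad \psi^{k+1}=U\Phi_k\psi^k.$$
Let $M_n$ be the maximum of $|\psi_+^{2n}|$ over all chains. If $\chi^k$ denotes the chain of the reversed sequence, then
$$\psi_+^{2n}=(\chi^{2n-k})^\top\Phi_k\psi^k,\qquad 1\le k\le2n-1. \tag{4.2}$$
In particular, the reversal of a maximizing chain is again maximizing.

**Lemma 4.1.** *We have $M_n=\max S(\psi^n)$, $M_{n+1}>M_n$, and*
$$\cosh(n\ell)\le M_n\le e^{(n-1)\ell}\cosh\ell.$$
*The upper bound is attained if $\operatorname{Re}z=0$.*

*Proof.* Take $k=n$ in (4.2). The Cauchy–Schwarz inequality gives $M_n\le\max S(\psi^n)$. Equality follows by choosing a sequence with $\chi^n=\psi^n$ and aligning the two terms with $\Phi_n$.

The choice $\vartheta=0$ in (4.1) shows $M_{n+1}\ge M_n\cosh\ell$. The upper bound follows from $S(\psi^1)=\cosh\ell$ and $W\le S$.

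If $\vartheta=0$ in every step, then $D(\psi^k)=\cos^k\varphi$, so $W^2\ge S^2-1$. Induction gives $S(\psi^k)\ge\cosh(k\ell)$. For $\cos\varphi=0$, this chain has $W=S$ and attains the upper bound. ∎

The next lemma identifies $M_n$ and thereby proves the estimates in (1.2). The measure in it is the optimal prediction measure of [1], and the factorization in its proof is that of [14, 6].

**Lemma 4.2.** *We have $E_n=1/M_n$. Moreover, there is a probability measure $\mu$, supported on exactly $n+1$ points of $[-1,1]$, such that*
$$\int|p|^2\,d\mu\ge E_n^2\qquad\text{for all }p\in\mathbb P_n\text{ with }p(z)=1. \tag{4.3}$$

*Proof.* Fix the matrices $\Phi_k$ and regard $a_\pm$ as variables. The components of $\psi^k$ are homogeneous polynomials of degree $k$, the first even and the second odd in $a_-$. Hence $\psi_+^{2n}$ is a polynomial of degree at most $n$ in $z$. It is bounded by one on $[-1,1]$, where $U$ can be taken real and orthogonal. Thus $E_n\le1/M_n<1$.

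The minimax theorem, applied to $\int|p|^2d\mu$, gives a probability measure on $[-1,1]$ with (4.3); see [1, Section 1]. Its support has at least $n+1$ points, since otherwise an admissible polynomial would vanish on it.

Let $p_*$ be a minimizer in (1.2) and $P=p_*/E_n$. By (4.3), $|P|=1$ on the support of $\mu$. For real $t$, the expression $1-|P(t)|^2$ is a polynomial of degree at most $2n$. It is nonnegative on $[-1,1]$, and it is not identically zero because $E_n<1$. Its interior zeros have even multiplicity. It must therefore have simple zeros at $\pm1$ and exactly $n-1$ interior double zeros. So $\mu$ has exactly $n+1$ support points, and
$$1-|P(t)|^2=(1-t^2)R(t)^2$$
with a real polynomial $R$ of degree $n-1$.

Put $t=a_+^2-a_-^2$ and $\Psi=(P(t),\,2a_+a_-R(t))^\top$, and homogenize with powers of $a_+^2+a_-^2$. For $k=2n$, the vector $\Psi$ has three properties:

- it is homogeneous of degree $k$;
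- $\Psi_+$ is even and $\Psi_-$ is odd in $a_-$;
- $\|\Psi\|^2=(a_+^2+a_-^2)^k$ for real $a_\pm$.

We claim that every such vector has the form $\Phi_kU\Phi_{k-1}\cdots U\Phi_0e_1$. This is clear for $k=0$.

For $k\ge1$, continue the norm identity polynomially to $(a_+,a_-)=(1,\mathrm i)$. By parity, it gives $|\Psi_+(1,\mathrm i)|=|\Psi_-(1,\mathrm i)|$. Choose $\Phi_k$ such that $\widetilde\Psi=\Phi_k^{-1}\Psi$ satisfies $\widetilde\Psi_-(1,\mathrm i)=\mathrm i\widetilde\Psi_+(1,\mathrm i)$. Then $U\widetilde\Psi$ vanishes at $(1,\mathrm i)$ and, by parity, at $(1,-\mathrm i)$. Hence
$$\Psi'=\frac{U\widetilde\Psi}{a_+^2+a_-^2}$$
is a polynomial vector. It has the three properties with $k-1$ in place of $k$, and $\Psi=\Phi_kU\Psi'$. The claim follows by induction.

Evaluating at our values of $a_\pm$ gives $M_n\ge|P(z)|=1/E_n$. ∎

The following sign property allows us to include the fine part without loss. Let $\rho(\psi)=D(\psi)/S(\psi)$.

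**Lemma 4.3.** *Every maximizing chain satisfies*
$$|\rho(\psi^k)|\le\rho(\psi^1)=\frac{\cos\varphi}{\cosh\ell},\qquad 1\le k\le2n-1.$$

*Proof.* Write $\psi=\psi^k$ and $\chi=\chi^{2n-k}$. Both vectors are nonzero. After reversing the chain if necessary, it suffices to prove the bound when $|\rho(\psi)|\ge|\rho(\chi)|$. For $k=1$ there is nothing to show.

Let $k\ge2$ and suppose that $\rho(\psi)>\rho(\psi^1)$. The case $\rho(\psi)<-\rho(\psi^1)$ is treated in the same way, with the roles of the two components exchanged.

Let $S,D,W$ belong to $\psi^{k-1}$. We vary $\Phi_{k-1}$ and denote by $S'(\vartheta)$ and $D'(\vartheta)$ the resulting values (4.1) for $\psi$. Since $\Phi_k$ in (4.2) is free, the actual angle maximizes
$$m(\vartheta)=|\chi_+||\psi_+|+|\chi_-||\psi_-|,\qquad 2|\psi_\pm|^2=S'\pm D'.$$
The substitution $\vartheta\mapsto\pi-\vartheta$ preserves $D'$, and $m$ is strictly increasing in $S'$. Therefore $W\cos\vartheta\ge0$. It follows that
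$$D'>\frac{\cos\varphi}{\cosh\ell}\,S'\ge\cos\varphi\;S\ge\cos\varphi\;D.$$
By (4.1), $\sin\varphi\;W\sin\vartheta>0$. In particular, $W>0$ and we may take $0<|\vartheta|\le\pi/2$.

Now move $\vartheta$ towards zero, and let a dot denote the derivative in this direction. Then $\dot S'>0$ and $\dot D'\le0$. The nonnegative function $|\psi_-|^2$ thus has a nonzero derivative, so $\psi_-\ne0$. Also $\psi_+\ne0$, because $D'>0$.

Put $l_\pm=|\chi_\pm|/|\psi_\pm|$. The inequality $\rho(\psi)\ge\rho(\chi)$ means $l_+\le l_-$, and $l_->0$ since $\chi\ne0$. Consequently,
$$4\dot m=(l_++l_-)\dot S'+(l_+-l_-)\dot D'>0,$$
which contradicts maximality. ∎

### 4.2 The optimal iteration for locally refined grids

Fix a maximizing chain. After multiplying by unimodular scalars, we may assume that every $\Phi_k$ with even $k$ has second diagonal entry one. For $j=1,\dots,n$ and $k=2(n-j)+1$, write
$$\psi^k=(a_+p_j^+,\;a_-p_j^-)^\top,\qquad \Phi_k=\operatorname{diag}(\beta_j^+,\beta_j^-),\qquad \Phi_{k+1}=\operatorname{diag}(\omega_j,1)\quad(j\ge2).$$
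Set $\omega_1=0$ and define
$$m_j=a_+^2\beta_j^+p_j^++a_-^2\beta_j^-p_j^-,\qquad c_j=(\omega_j-1)m_j,\qquad d_j=\tfrac12\bigl(\beta_j^-p_j^--\beta_j^+p_j^+\bigr).$$
Then $m_j=\psi_+^{k+1}$, and in particular $|c_1|=M_n$. Since $U\operatorname{diag}(\omega,1)U=I+(\omega-1)aa^\top$ with $a=(a_+,a_-)^\top$, we have
$$p_n^\pm=1,\qquad p_{j-1}^\pm=\beta_j^\pm p_j^\pm+c_j. \tag{4.4}$$
For $j=1$, we take this relation as the definition of $p_0^\pm$.

All $c_j$ are nonzero. Indeed, $c_j=0$ with $j\ge2$ would give $\psi^{k+2}=\Phi_k\psi^k$. Two factors $U$ could then be deleted from the chain, contrary to $M_n>M_{n-1}$. Hence the numbers $\xi_j=1/(1-\omega_j)$ are well defined, and
$$c_j\xi_j=-m_j,\qquad \xi_1=1,\qquad \operatorname{Re}\xi_j=\tfrac12\quad(j\ge2). \tag{4.5}$$

Lemma 4.3 gives $|p_j^+|\le|p_j^-|$ for $j\ge1$. The same holds for $j=0$, because $p_0^+=-2a_-^2d_1$, $p_0^-=2a_+^2d_1$, and $|a_-|\le|a_+|$. If $\operatorname{Re}z=0$, all these inequalities are equalities. We can therefore define
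$$\sigma_j=\sqrt{\tfrac12\bigl(|p_j^-|^2-|p_j^+|^2\bigr)}\ge0,\qquad \nu_j=\frac{\sigma_{j-1}-\sigma_j}{\overline{c_j}},\qquad G_j=\frac{d_j-\sigma_j\nu_j}{c_j}. \tag{4.6}$$
This choice is modeled on interpolation by triangular operators, cf. [13]. Note that $\sigma_n=0$.

By (4.4), $\sigma_{j-1}^2-\sigma_j^2=2\operatorname{Re}(\overline{c_j}d_j)$. Thus
$$|c_j|^2\operatorname{Re}G_j=\tfrac12(\sigma_{j-1}^2-\sigma_j^2)-\sigma_j(\sigma_{j-1}-\sigma_j)=\tfrac12(\sigma_{j-1}-\sigma_j)^2,$$
and we obtain
$$\operatorname{Re}G_j=\tfrac12|\nu_j|^2,\qquad \nu_j=0\ \text{ if }\operatorname{Re}z=0. \tag{4.7}$$

All these coefficients depend only on $z$ and $n$. The iteration starts from $w_0^+=w_0^-=w_0^0=0$. With the abbreviation $y_j=X_+w_j^++X_-w_j^-$, it computes for $j=1,\dots,n$
$$\begin{aligned}(\xi_jI+G_jH)\,t_j&=\delta_{j1}f-y_{j-1}-\overline{\nu_j}Hw_{j-1}^0,\\ w_j^\pm&=\beta_j^\pm(w_{j-1}^\pm+t_j),\\ w_j^0&=w_{j-1}^0+\nu_jt_j,\end{aligned} \tag{4.8}$$
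and it returns
$$x_n=\frac1{c_1}\sum_{j=1}^nd_jt_j.$$
This requires $n$ local solves, $n-1$ products with $C$, and a fixed number of stored vectors.

**Theorem 4.4.** *For all $C$ and $F$ with (2.2), the iteration (4.8) is well defined and*
$$\|b-Ax_n\|\le E_n(z)\,\|b\|.$$
*There is also a method with $n$ local solves and $n-1$ products with $C$ whose output satisfies*
$$\|x-x_n\|\le E_n(z)\,\|x\|.$$

*Proof.* By (3.4), (4.5), and (4.7), all eigenvalues of $\xi_jI+G_jH$ have real part at least $1/2$. So the iteration is well defined.

(a) We first compute the residual. Let
$$R_j=p_j^+X_+w_j^++p_j^-X_-w_j^-+\sigma_jHw_j^0,$$
so that $R_0=0$ and $R_n=y_n$. From (4.4) and $\sigma_{j-1}=\sigma_j+c_j\overline{\nu_j}$, we obtain
$$R_j-R_{j-1}=\bigl(\beta_j^+p_j^+X_++\beta_j^-p_j^-X_-+\sigma_j\nu_jH\bigr)t_j-c_j\bigl(y_{j-1}+\overline{\nu_j}Hw_{j-1}^0\bigr).$$
Inserting (4.8) and using $c_j\xi_j=-m_j$ and $\sigma_j\nu_j+c_jG_j=d_j$, this becomes
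$$R_j-R_{j-1}=\bigl(\beta_j^+p_j^+X_++\beta_j^-p_j^-X_--m_jI+d_jH\bigr)t_j-\delta_{j1}c_1f.$$
Since $X_\pm-a_\pm^2I=\pm\frac12(X-zI)$, the matrix in parentheses equals $d_jK$. Summing over $j$ yields
$$f-Kx_n=-y_n/c_1. \tag{4.9}$$

(b) Next, consider the energy $\mathcal E_j=\mathcal N(w_j^+,w_j^-)+(Hw_j^0,w_j^0)$. By $|\beta_j^\pm|=1$, (4.7), and (4.8),
$$\begin{aligned}\mathcal E_j-\mathcal E_{j-1}&=\|t_j\|^2+|\nu_j|^2(Ht_j,t_j)+2\operatorname{Re}\bigl(y_{j-1}+\overline{\nu_j}Hw_{j-1}^0,\,t_j\bigr)\\&=(1-2\operatorname{Re}\xi_j)\|t_j\|^2+2\delta_{j1}\operatorname{Re}(f,t_j).\end{aligned}$$
This vanishes for $j\ge2$. Hence
$$\mathcal E_n=\mathcal E_1=2\operatorname{Re}(f,t_1)-\|t_1\|^2\le\|f\|^2.$$
By (3.4) and (4.7), either $H\ge0$ or $w_n^0=0$. Thus (3.5) gives $\|y_n\|^2\le\mathcal E_n\le\|f\|^2$. The residual bound now follows from (4.9) and $|c_1|=1/E_n$.

(c) Write the output of (4.8) as $x_n=\mathcal M_zf$. We apply the residual bound with $\bar z$ in place of $z$ and take adjoints. Since $E_n(\bar z)=E_n(z)$, this gives
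$$\|I-\mathcal M_{\bar z}^*K\|\le E_n(z).$$
So $\mathcal M_{\bar z}^*f$ satisfies the error bound.

To count its cost, eliminate the vectors $w_j^\pm$ and $w_j^0$ from (4.8). The result is a block lower triangular system for $t_1,\dots,t_n$. Its blocks are linear combinations of $I,X,H$, and its diagonal blocks do not contain $X$. Back substitution for the adjoint system needs $n$ local solves and one product with $X$ for each computed block except the last. ∎

### 4.3 The matching lower bound

We now show that Theorem 4.4 cannot be improved, even by adaptive methods with unlimited work on the fine part. This completes our main result.

**Theorem 4.5.** *Let $\alpha\in\mathbb C\setminus(-\infty,0]$, $\Lambda>0$, and $n\ge1$. Then*
$$\min_{\substack{\text{methods of}\\\text{length }n}}\ \sup_{C,F,b}\frac{\|b-Ax_n\|}{\|b\|}=\min_{\substack{\text{methods of}\\\text{length }n}}\ \sup_{C,F,b}\frac{\|x-x_n\|}{\|x\|}=E_n(z).$$
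*The suprema are over real data of any dimension with (2.2) and $b\ne0$. The lower bounds hold in every dimension $N\ge3n+1$, already for $F=\frac\Lambda2(z-z_0)I$.*

*Proof.* The upper bounds are Theorem 4.4. For the lower bounds, the stated $F$ gives $H=0$.

Let $\widetilde\mu$ be a probability measure with $n+1$ support points in $[-1,1]$, and let $J=(J_{ij})_{i,j=0}^n$ be its Jacobi matrix. Thus $J$ is real, symmetric, and tridiagonal with nonzero subdiagonal. Moreover, $\|J\|\le1$ and $\|p(J)e_0\|^2=\int|p|^2d\widetilde\mu$ for all polynomials $p$.

Let $b=u_0$ be a real unit vector. Denote the queries of the method by $v_1,\dots,v_{n-1}$, adding zero queries if necessary, and put $v_n=x_n$. Once $v_k$ is known, we choose a real unit vector $u_k$ orthogonal to $u_0,\dots,u_{k-1}$ and to the real and imaginary parts of $v_1,\dots,v_k$. This is possible for all $k\le n$, because $N\ge3n+1$. Define
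$$X=\sum_{i,j=0}^nJ_{ij}u_iu_j^\top,\qquad C=\tfrac\Lambda2(I-X).$$
The vector $v_k$ is orthogonal to $u_k,\dots,u_n$, and $J$ is tridiagonal. So $Xv_k$ depends only on $u_0,\dots,u_k$. Each query can therefore be answered consistently with the final matrix $C$, which satisfies (2.2).

The orthogonal projection $\Pi$ onto $\operatorname{span}(u_0,\dots,u_n)$ commutes with $X$. Since $x_n\perp u_n$, we have $\Pi x_n=g(X)f$ for some $g\in\mathbb P_{n-1}$. The polynomial $p(t)=1-(z-t)g(t)$ satisfies $p(z)=1$ and
$$\Pi(f-Kx_n)=p(X)f,\qquad \Pi(x-x_n)=p(X)x.$$

For $\widetilde\mu=\mu$, inequality (4.3) gives $\|p(X)f\|\ge E_n\|f\|$. For $d\widetilde\mu$ proportional to $|z-t|^2d\mu$, the normalized spectral measure of $x=(zI-X)^{-1}f$ is $\mu$. Then (4.3) gives $\|p(X)x\|\ge E_n\|x\|$. ∎

If $\operatorname{Re}z_0\ge0$, which holds whenever $\operatorname{Re}\alpha\ge0$, the worst case has $F=0$. An arbitrarily stiff fine part then does not increase the worst-case number of coarse products at all.

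If $\operatorname{Re}z_0<0$, the rate is strictly worse than for $F=0$, and Lemma 4.1 gives the exact value
$$E_n(z)=\frac{e^{-(n-1)\ell}}{\cosh\ell},\qquad \sinh\ell=|\operatorname{Im}z_0|.$$
This case occurs, for example, for the four-stage Gauß method with small step sizes.

### 4.4 A stationary iteration with a single preconditioner

The coefficients of (4.8) come from a scalar maximization, and its local matrices vary with $j$. At the price of a factor independent of $n$ and $F$, both features can be avoided. Let
$$q=e^{-\theta},\qquad G=\frac1{\sinh\theta}=\frac{2q}{1-q^2},\qquad P=I+GH.$$
If $\operatorname{Re}z_0\ge0$, this preconditioner is simply
$$P=I+\frac{\alpha}{\sqrt{1+\alpha\Lambda}}\,F.$$
Start with $t_0=w_0^+=w_0^-=P^{-1}f$, and compute for $j\ge1$
$$Pt_j=2\bigl(X_+w_{j-1}^+-X_-w_{j-1}^-\bigr),\qquad w_j^\pm=t_j\mp w_{j-1}^\pm. \tag{4.10}$$
The approximations are $x_n=G\sum_{j=0}^{n-1}q^jt_j$. For $H=0$, they are the partial sums of the Chebyshev series of the resolvent.

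**Theorem 4.6.** *The iteration (4.10) is a well-defined method of length $n$, and*
$$\|b-Ax_n\|\le\frac{2e^{-n\ell}}{|1-q|}\,\|P^{-1}b\|. \tag{4.11}$$
*Moreover, $\|P^{-1}\|\le1$ and*
$$\|P^{-1}b\|\le\sqrt{5+|\alpha|\Lambda}\;\bigl\|(I+|\alpha|F)^{-1}b\bigr\|. \tag{4.12}$$

*Proof.* We have $\operatorname{Re}G=|G|^2\sinh\ell\cos\varphi$, so (3.4) gives $(\operatorname{Re}G)H\ge0$. Hence
$$|1+Gh|^2\ge1+|Gh|^2$$
for each eigenvalue $h$ of $H$. In particular, $\|P^{-1}\|\le1$.

Put $y_j=X_+w_{j-1}^+-X_-w_{j-1}^-$ and $y_j'=X_+w_j^++X_-w_j^-$. For $j\ge1$, we have $y_j'=t_j-y_j$ and $y_{j+1}=Xt_j-y_{j-1}'$. Since $K=G^{-1}P+qI-X$, it follows that
$$qKt_j=(1-q^2)y_j+q^2t_j-qXt_j=(y_j-qy_{j-1}')-q(y_{j+1}-qy_j').$$
Also $f-Kx_1=G(X-qI)t_0=G(y_1-qy_0')$. By induction,
$$f-Kx_n=Gq^{n-1}(y_n-qy_{n-1}')=2q^n\Bigl(\frac{X_+w_{n-1}^+}{1+q}-\frac{X_-w_{n-1}^-}{1-q}\Bigr).$$
The energy does not increase, because
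$$\mathcal N(w_j^+,w_j^-)-\mathcal N(w_{j-1}^+,w_{j-1}^-)=\|t_j\|^2-2\operatorname{Re}(y_j,t_j)=-(\operatorname{Re}G)(Ht_j,t_j)\le0.$$
Its initial value is $\|t_0\|^2$. Now (4.11) follows from (3.5) and $|1+q|\ge|1-q|$.

For (4.12), recall that $|z_0-1|=2/(|\alpha|\Lambda)$. Both $z-z_0$ and $|z-1|$ are at most $|z_0-1|$, and therefore
$$|G|^{-2}=|z-1||z+1|\le|z_0-1|^2(1+|\alpha|\Lambda).$$
The eigenvalue of $I+|\alpha|F$ that corresponds to $h$ satisfies
$$1+\frac{h+z-z_0}{|z_0-1|}\le2+\sqrt{1+|\alpha|\Lambda}\,|Gh|\le\sqrt{5+|\alpha|\Lambda}\;|1+Gh|.$$
This proves (4.12). ∎

For $e=x-x_n$, we have $|(Ae,e)|\ge\cos(\frac12\arg\alpha)\,(\|e\|^2+|\alpha|\|L_ue\|^2)$. Hence
$$\bigl(\|e\|^2+|\alpha|\|L_ue\|^2\bigr)^{1/2}\le\frac{2\sqrt{5+|\alpha|\Lambda}}{|1-q|\cos(\frac12\arg\alpha)}\,e^{-n\ell}\,\bigl\|(I+|\alpha|F)^{-1}b\bigr\|.$$
For $B=I+|\alpha|F$, the left-hand side dominates $\|B^{1/2}e\|$, and the norm on the right is at most $\|B^{-1/2}b\|$. So the optimal rate also holds in the preconditioned norms used in [8].

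## 5 Comparison and application

### 5.1 Comparison with preconditioned QMR

Let $B=I+\gamma F$ with $\gamma>0$, and let $\widetilde A=B^{-1/2}AB^{-1/2}$. In [8, Theorem 4.3], the field of values of $\widetilde A$ is enclosed in an intersection of two quadrilaterals. The smallest enclosure valid for all $C$ and $F$ is a triangle.

**Proposition 5.1.** *Let $\alpha\notin\mathbb R$. The closure of the union of the fields of values of $\widetilde A$ over all pairs with (2.2) is*
$$\Delta=\operatorname{conv}\{1,\ 1+\alpha\Lambda,\ \alpha/\gamma\}.$$
*Let $\phi$ map the exterior of $\Delta$ conformally onto the exterior of the unit disc, with $\phi(\infty)=\infty$. Then, for every $\gamma>0$,*
$$|\phi(0)|<\min\bigl\{e^\ell,\ \cot(\tfrac14|\arg\alpha|)\bigr\}.$$

*Proof.* For a unit vector $u$, put $c=(Cu,u)\in[0,\Lambda]$ and $d=(Fu,u)\ge0$. The Rayleigh quotient of $\widetilde A$ at $B^{1/2}u$ is
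$$\frac{1+\alpha(c+d)}{1+\gamma d}=\frac{1}{1+\gamma d}\,(1+\alpha c)+\frac{\gamma d}{1+\gamma d}\,\frac\alpha\gamma.$$
Scalar matrices attain all such values, which proves the first claim.

The number $\log|\phi(0)|$ is the value at $0$ of the Green function of the exterior of $\Delta$. By the maximum principle, it is strictly smaller than the corresponding value for any segment contained in $\Delta$.

For $d=\frac\Lambda2(z-z_0)$ and $c\in[0,\Lambda]$, the quotients fill a multiple of the segment $z-[-1,1]$, whose value is $\ell$. For the segment from $1$ to $\alpha/\gamma$, the value is
$$\operatorname{arcosh}\frac{\gamma+|\alpha|}{|\alpha-\gamma|}\le\operatorname{arcosh}\frac1{\sin(\frac12|\arg\alpha|)}=\log\cot\bigl(\tfrac14|\arg\alpha|\bigr).\qquad∎$$

Thus any $\phi_0$ in [8, Theorem 4.5] that is valid for all pairs with (2.2) is strictly smaller than $e^\ell$.

The gap is caused by the preconditioner itself. The Bernstein–Walsh inequality gives $\max_\Delta|p|\ge|\phi(0)|^{-m}$ for $p\in\mathbb P_m$ with $p(0)=1$. Diagonal matrices $C$ and $F$ approximate every spectral measure on $\Delta$. By the minimax argument behind (4.3), no Krylov subspace method with preconditioner $B$ has a better worst-case rate than $|\phi(0)|^{-m}$.

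For example, let $\kappa=\tau\sqrt\Lambda$ and consider the two-stage Gauß method, for which $\alpha=\tau^2(1+\mathrm i\sqrt3)/24$. Proposition 5.1 gives $\phi_0<2+\sqrt3\approx3.73$ for all $\tau$ and $\gamma$. In contrast,
$$\cosh\ell=|\zeta|+|1+\zeta|,\qquad \zeta=6(1-\mathrm i\sqrt3)/\kappa^2.$$
At the coarse leapfrog limit $\kappa=2$, this yields $e^\ell\approx13.1$. As $\kappa\to0$, we have $e^\ell\sim48/\kappa^2$.

### 5.2 Gauß methods with inexact solves

Let $\mathbf u^k$ be the exact Gauß approximations. Let $\widetilde{\mathbf u}^k$ be obtained from the same initial value by using the $n$th iterate of (4.10) for each system (3.2) and taking the real part after each step. Put
$$\eta=\min_i\operatorname{Re}(1/\lambda_i)>0,\qquad \ell_*=2\operatorname{arsinh}(\eta/\kappa).$$

**Corollary 5.2.** *There is a constant $c_s$, depending only on $s$, such that for all $\tau>0$ and $k\tau\le T$,*
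$$\|\widetilde{\mathbf u}^k-\mathbf u^k\|\le\bigl(e^{\varepsilon T/\tau}-1\bigr)\Bigl(\|\mathbf u^0\|+c_sT\max_{[0,T]}\|\mathbf g\|\Bigr),\qquad \varepsilon=c_s(1+\kappa)^3e^{-n\ell_*}.$$

*Proof.* Fix a stage, and put $\zeta=(z-1)/2$ and $\zeta_0=(z_0-1)/2=(\lambda\kappa)^{-2}$. Since $\zeta-\zeta_0\ge0$,
$$2\sinh^2\tfrac\ell2=|\zeta|+|1+\zeta|-1\ge|\zeta|+\operatorname{Re}\zeta\ge|\zeta_0|+\operatorname{Re}\zeta_0\ge2\eta^2/\kappa^2.$$
Hence $\ell\ge\ell_*$ and $|1-q|^{-1}\le1+1/\ell_*\lesssim1+\kappa$, where $\lesssim$ hides constants depending only on $s$.

The singular value decomposition of $L_u^f$ gives
$$\bigl\|(I+|\alpha|F)^{-1}(L_u^f)^\top\bigr\|\le\tfrac12|\alpha|^{-1/2}.$$
The right-hand side of (3.2) therefore satisfies $\|(I+|\alpha|F)^{-1}b\|\lesssim(1+\kappa)\|\mathbf Y\|$. By Theorem 4.6,
$$\|b-Ax_n\|\lesssim(1+\kappa)^3e^{-n\ell_*}\|\mathbf Y\|.$$

The residual of the stage equation in (3.1) is $(b-Ax_n,0)$. Since $\mathbf L$ is skew-symmetric, $\|(I-\tau\lambda\mathbf L)^{-1}\|\le|\lambda|/\operatorname{Re}\lambda$. So one step is perturbed by at most $\varepsilon(\|\widetilde{\mathbf u}^k\|+\tau\max\|\mathbf g\|)$.

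The homogeneous Gauß step is an isometry, and the forcing adds at most a constant times $\tau\max\|\mathbf g\|$ per step. The errors $e_k=\|\widetilde{\mathbf u}^k-\mathbf u^k\|$ thus satisfy
$$e_{k+1}\le(1+\varepsilon)e_k+\varepsilon\bigl(\|\mathbf u^0\|+c_sT\max\|\mathbf g\|\bigr).$$
Summing this recursion proves the claim. ∎

For $\tau\le1$, the explicit choice
$$n\ge\frac{(2s+1)\log(1/\tau)+3\log(1+\kappa)+\log c_s}{2\operatorname{arsinh}(\eta/\kappa)}$$
makes the additional error $O(\tau^{2s})$, uniformly in the fine mesh. The error bounds for Gauß methods in [9] therefore remain valid for the inexact scheme.

## 6 Conclusion

We determined the exact worst-case complexity of the stage systems on locally refined meshes, for every admissible shift and every number of iterations. The optimum $E_n(z)$ is attained by a short recurrence that cannot break down, and its rate is attained with a single explicit local preconditioner.

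Unlike QMR, our iterations need the bound $\Lambda$, which is the quantity that also determines the coarse CFL condition. Their local solves are in general complex, and we assumed that they are exact. The lower bound concerns the class (2.2), so an adaptive method may converge faster on a particular mesh. Finally, the optimality statement applies to a single stage system. We do not know how much can be saved by sharing coarse products between different stages.

## References

[1] L. Bos, N. Levenberg, and J. Ortega-Cerdà, *Optimal polynomial prediction measures and extremal polynomial growth*, arXiv:1912.12462.

[2] J. Chabassier and S. Imperiale, *Fourth-order energy-preserving locally implicit time discretization for linear wave equations*, Internat. J. Numer. Methods Engrg. 106 (2016), 593–622.

[3] J. Diaz and M. J. Grote, *Energy conserving explicit local time stepping for second-order wave equations*, SIAM J. Sci. Comput. 31 (2009), 1985–2014.

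[4] R. Freund, *On conjugate gradient type methods and polynomial preconditioners for a class of complex non-Hermitian matrices*, Numer. Math. 57 (1990), 285–312.

[5] R. Freund and S. Ruscheweyh, *On a class of Chebyshev approximation problems which arise in connection with a conjugate gradient type algorithm*, Numer. Math. 48 (1986), 525–542.

[6] A. Gilyén, Y. Su, G. H. Low, and N. Wiebe, *Quantum singular value transformation and beyond*, Proc. 51st ACM STOC (2019), 193–204.

[7] E. Hairer and G. Wanner, *Solving Ordinary Differential Equations II*, 2nd ed., Springer, 1996.

[8] M. Hochbruck, J. Köhler, and M. Scheifinger, *Efficient higher-order local time integration for Friedrichs' systems*, arXiv:2607.15192 (2026).

[9] M. Hochbruck and T. Pažur, *Implicit Runge–Kutta methods and discontinuous Galerkin discretizations for linear Maxwell's equations*, SIAM J. Numer. Anal. 53 (2015), 485–507.

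[10] M. Hochbruck and M. Scheifinger, *Local time integration for Friedrichs' systems*, SIAM J. Numer. Anal. 64 (2026), 370–390.

[11] M. Hochbruck and A. Sturm, *Error analysis of a second-order locally implicit method for linear Maxwell's equations*, SIAM J. Numer. Anal. 54 (2016), 3167–3191.

[12] U. Jang, S. Das Gupta, and E. K. Ryu, *Computer-assisted design of accelerated composite optimization methods: OptISTA*, arXiv:2305.15704.

[13] E. C. Lance, *Some properties of nest algebras*, Proc. London Math. Soc. (3) 19 (1969), 45–68.

[14] G. H. Low, T. J. Yoder, and I. L. Chuang, *Methodology of resonant equiangular composite quantum gates*, Phys. Rev. X 6 (2016), 041067.

[15] W. McLean and V. Thomée, *Iterative methods for shifted positive definite linear systems and time discretization of the heat equation*, arXiv:1111.5105.

[16] A. S. Nemirovsky, *Information-based complexity of linear operator equations*, J. Complexity 8 (1992), 153–175.

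[17] M. Upadhyaya, D. Berg Thomsen, A. Dieuleveut, and A. B. Taylor, *An optimal first-order method for smooth and strongly convex composite optimization and its stationary limit*, arXiv:2605.22929 (2026).

[18] J. G. Verwer, *Component splitting for semi-discrete Maxwell equations*, BIT 51 (2011), 427–445.
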